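# Canonical labelled antichains in every minimal class of unbounded clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atminas, Brignall, Lozin and Stacho proved that two finitely defined graph classes are minimal of unbounded clique-width and contain canonical antichains with two labels. They conjectured that every minimal class of unbounded clique-width contains such an antichain. We prove this conjecture, and we show that infinitely many minimal classes are finitely defined. With three labels, we construct one antichain that is canonical for the class of all graphs. The main tool is a characterisation of labelled well-quasi-order by forbidden induced subgraphs, which answers a question of Duron, Mählmann and Toruńczyk.

## 1. Introduction

Graphs are simple and, unless stated otherwise, finite. Embeddings are induced.

A hereditary class is *minimal* if it has unbounded clique-width and all its proper hereditary subclasses have bounded clique-width. It is *finitely defined* if it has finitely many minimal forbidden induced subgraphs. It is *labelled well-quasi-ordered* (lwqo) if its graphs, labelled from any well-quasi-order, are well-quasi-ordered by embeddings that weakly increase labels.

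An antichain of labelled graphs from a class $\mathcal C$ is *canonical* if every hereditary subclass of $\mathcal C$ containing only finitely many of its underlying graphs is lwqo.

### Previous results

Atminas, Brignall, Lozin and Stacho [1] proved that bichain graphs and split permutation graphs are minimal, and that each class contains a canonical infinite antichain with two incomparable labels. Both classes are finitely defined, as is the class of complements of bichain graphs. Conjecture 6.1 of the arXiv version of [1] asserts that every minimal class contains such an antichain.

The first minimal classes are due to Lozin [15]. Collins et al. [8] found infinitely many. Brignall and Cocks found uncountably many [6] and then gave a general framework [7]. I know of no earlier infinite family of minimal classes that has been shown to be finitely defined.

Duron, Mählmann and Toruńczyk [14] recently proved a conjecture of Daligault, Rao and Thomassé [10]: every hereditary class of unbounded clique-width contains *some* infinite antichain with two labels. By work of Dumas and Lopez [13], the same then holds for every hereditary class that is not lwqo. These results do not give a canonical antichain, which must detect all non-lwqo subclasses at once. After a counterexample of Brignall [5], the authors of [14] also left open the characterisation of these classes by forbidden induced subgraphs.

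### New results

**Theorem A.** *Every minimal class of unbounded clique-width contains a canonical infinite antichain with two incomparable labels. So does every monadically dependent hereditary class that is not lwqo.*

This proves the conjecture of [1]. One label is not enough, because there is a well-quasi-ordered minimal class [11, 16].

**Theorem B.** *There is an antichain $\mathcal A$ with three incomparable labels such that a hereditary class is lwqo if and only if it contains only finitely many underlying graphs of $\mathcal A$. In particular, every hereditary class that is not lwqo contains a canonical infinite antichain with at most three labels.*

Without labels, the class of all graphs has no canonical antichain [12]. I do not know whether two labels suffice in Theorem B.

**Theorem C.** *There are infinitely many finitely defined minimal classes of bipartite graphs. Each contains a canonical infinite antichain with two incomparable labels.*

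These classes belong to the framework of [7], which supplies their minimality. The other two properties are new.

The terms in the last theorem are defined in Section 2.

**Theorem D.** *A hereditary class is lwqo if and only if there is a bound on the lengths of the strips and spirals that it supports.*

Strips correspond to the patterns of [7, 14]. Spirals are modelled on the Widdershins antichain [1, 5] and on the coils of Bevan, Brignall and Ruškuc [2].

## 2. Templates

Write $\operatorname{adj}(u,v)\in\{0,1\}$ for adjacency. A *template* $\tau=(I,E,F)$ consists of:

- a finite set $I$ of *layers*;
- a symmetric $\{0,1\}$-valued function $E$ on pairs of distinct layers;
- an arbitrary function $F:I^2\to\{0,1\}$.

The graph $\tau[m]$ has vertex set $I\times[m]$, with
$$\operatorname{adj}((i,a),(j,a))=E(i,j),\qquad \operatorname{adj}((i,a),(j,b))=F(i,j)\quad(a<b).$$
The vertex $(i,a)$ lies in layer $i$ and *row* $a$. Any $m'$ rows induce a copy of $\tau[m']$. A class *supports* $\tau$ if it contains $\tau[m]$ for every $m$.

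For distinct layers, draw an arc
$$i\to j\quad\text{if}\quad E(i,j)\ne F(j,i).$$
Two layers are *linked* if an arc joins them. Equivalently, $F(i,j),E(i,j),F(j,i)$ are not all equal. There are two kinds of link.

- A link is *tight* if both arcs are present. The layers are then joined by a matching or its bipartite complement.
- A link is *skew* if exactly one arc is present, or equivalently if $F(i,j)\ne F(j,i)$. The layers are then joined by a half graph.

Distances between layers are measured in the undirected graph of links. The *type* of layer $i$ is the pair of functions $(F(i,\cdot),F(\cdot,i))$. Thus $F(i,j)$ depends only on the types of $i$ and $j$.

We use three kinds of template with $I=[r]$. We call $r$ the *length*, and layers $1$ and $r$ the *ends*.

- In a **strip**, $i$ and $j$ are linked exactly when $|i-j|=1$. A strip is *clean* if all its links are tight or the link $\{1,2\}$ is skew.
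- In a **route**, $i\to i+1$ for all $i<r$, and there is no arc $i\to j$ with $j\ge i+2$.
- A **spiral** is a route with the arc $r\to1$.

An *obstruction* is a clean strip or a spiral, of length at least $4$. The ends of a spiral of length at least $3$ form a skew link.

*Reversing* a template means transposing $F$. This reverses the order of the rows and all the arcs. It preserves links, equality of types, and the isomorphism type of $\tau[m]$. After numbering the layers backwards, a reversed strip is a strip and a reversed spiral is a spiral.

**Lemma 1.** *Let $r\ge3$. A strip of length $2r$ has a clean strip of length $r$ as a subtemplate. A route of length $r^2$ has a strip or spiral of length at least $r$ as a subtemplate.*

*Proof.* If the first $r-1$ links of the strip are tight, take its first $r$ layers. Otherwise take $r$ consecutive layers starting at the first skew link.

If the route has an arc $j\to i$ with $j-i\ge r-1$, then layers $i,\dots,j$ form a spiral. Otherwise linked layers differ by at most $r-2$. A shortest path of links from $1$ to $r^2$ then has at least $r$ layers, and these form a strip. ∎

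## 3. Results used

The $(m,r)$-*patterns* of [14] are exactly the graphs $\tau[m]$ with $\tau$ a strip of length $r$. A hereditary class is *pattern-free* if it omits all $(m,r)$-patterns for some $m,r$. There are finitely many templates of each length, so this holds exactly when the supported strips have bounded length.

A first-order *transduction* takes a bounded number of copies of a structure and colours them arbitrarily with a fixed finite set of colours. It then defines a graph on a subset by fixed first-order formulas. A class is *monadically dependent* if no transduction produces all graphs from it. Ranks of adjacency matrices are taken over $\mathbb F_2$.

**(R1)** [14, Section 4] Every pattern-free class is monadically dependent.

**(R2)** [14, Separator Lemma] For every pattern-free class there are $k$ and $f$ with the following property. If $G$ is in the class and $X\subseteq V(G)$ has size at least $f(n)$, then $V(G)$ has a partition $P_1,\dots,P_n$ such that every part meets $X$ and, for every $\alpha$, the rank between $P_{<\alpha}$ and $P_{>\alpha}$ is at most $k$.

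**(R3)** [17, Theorem 5.2 and Proposition 6.3] In a class of unbounded clique-width there are graphs $G$ with arbitrarily large sets $X$ such that, for every $Z\subseteq V(G)$, the rank between $Z$ and its complement is at least $\min(|X\cap Z|,|X\setminus Z|)$.

**(R4)** [13, Theorems 4–6] A hereditary class of bounded clique-width that is not lwqo existentially transduces all paths. In particular, there are a finite colour set and an existential formula $\varphi(x,y)$ that defines arbitrarily long paths on vertex subsets of coloured graphs from the class. We use this only for finitely defined classes.

**(R5)** Transductions preserve bounded clique-width, and square grids have unbounded clique-width [9]. Planar graphs have bounded twin-width. Graphs of bounded twin-width can be given linear orders so that the ordered graphs have bounded twin-width. Transductions preserve bounded twin-width, so classes of bounded twin-width are monadically dependent [3, 4].

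Two further results, needed only for Theorem C, are stated in Section 8.

## 4. Excluding long strips and spirals

**Proposition 2.** *Suppose that a hereditary class $\mathcal C$ supports no strip or spiral of length at least $r$. Then $\mathcal C$ is contained in a finitely defined class that has bounded clique-width and is lwqo.*

*Proof.* Assume $r\ge3$ and put $\ell=r^2$. By Lemma 1, $\mathcal C$ supports no route of length $\ell$. Hence there is $m$ such that $\mathcal C$ omits $\tau[m]$ for every strip $\tau$ of length $r$ and every route $\tau$ of length $\ell$. Let $\mathcal W\supseteq\mathcal C$ be the class defined by forbidding these finitely many graphs. It is pattern-free.

**Claim.** There are a finite set $\Sigma$ and a function $\Phi:\Sigma^2\to\{0,1\}$ with the following property. Let $G\in\mathcal W$, and let $X\subseteq V(G)$ be sufficiently large in terms of $n$. Then there are a map $\kappa:V(G)\to\Sigma$ and a partition $D_1,\dots,D_n$ of $V(G)$, each part meeting $X$, such that
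$$\operatorname{adj}(u,v)=\Phi(\kappa u,\kappa v)\tag{1}$$
whenever $u\in D_i$, $v\in D_j$ and $i<j$.

*Step 1: obtaining (1) for non-consecutive parts.* Fix $N$. Apply (R2) with very many parts, and put $q=2^k$. For each $\alpha$, choose a map $\lambda_\alpha:P_{<\alpha}\to[q]$ whose fibres are the classes of vertices with equal neighbourhoods in $P_{>\alpha}$.

For $\alpha<\beta$ there is a map $\eta_{\alpha\beta}:[q]\to[q]$ with $\lambda_\beta=\eta_{\alpha\beta}\circ\lambda_\alpha$ on $P_{<\alpha}$. By Ramsey's theorem there are indices $\alpha_1<\dots<\alpha_{2N-1}$ on which all these maps equal a single map $\eta$. Cut the sequence of parts immediately before each $P_{\alpha_i}$, obtaining sets $A_0,\dots,A_{2N-1}$.

For $u\in A_i$, define
$$s(u)=\eta(\lambda_{\alpha_{i+1}}(u)),\qquad T(u)=\lambda_{\alpha_{i-1}}\big(N_G(u)\cap P_{<\alpha_{i-1}}\big),$$
using arbitrary values when an index is out of range. If $u\in A_i$, $v\in A_j$ and $j\ge i+3$, then $\lambda_{\alpha_{j-1}}(u)=s(u)$. So $u$ and $v$ are adjacent exactly when $s(u)\in T(v)$.

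Put $\Sigma=[q]\times2^{[q]}$ and $\kappa=(s,T)$, and let $\Phi$ be this membership test. Merge the $A_i$ in consecutive pairs. This gives *blocks* $B_1,\dots,B_N$, each meeting $X$, such that (1) holds for $u\in B_i$, $v\in B_j$ and $j\ge i+2$.

*Step 2: finding exact cuts.* For distinct vertices, write $u\Rightarrow v$ if $\operatorname{adj}(u,v)\ne\Phi(\kappa v,\kappa u)$. By Step 1, such an arc decreases the block index by at most one.

Let $M=m|\Sigma|^\ell2^{\ell^2}$ and $N=(M+n)(\ell+1)$. Divide the blocks into $M+n$ groups, each consisting of a *window* of $\ell$ consecutive blocks followed by one spare block. Call the window $B_t,\dots,B_{t+\ell-1}$ *crossed* if there is a directed path from $B_{\ge t+\ell-1}$ to $B_{\le t}$.

A shortest such path lies inside the window and has at least $\ell$ vertices. Its first $\ell$ vertices $v_1,\dots,v_\ell$ satisfy $v_i\Rightarrow v_{i+1}$, and there is no arc $v_i\Rightarrow v_j$ with $j\ge i+2$.

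Suppose that more than $M$ windows are crossed. Then $m$ of these sequences agree in their values of $\kappa$ and in their internal adjacencies. Different windows are separated by spare blocks, so these sequences induce $\tau[m]$, where
$$E(i,j)=\operatorname{adj}(v_i,v_j),\qquad F(i,j)=\Phi(\kappa v_i,\kappa v_j).$$
In $\tau$ we have $i\to j$ exactly when $v_i\Rightarrow v_j$. So $\tau$ is a route of length $\ell$, contrary to $G\in\mathcal W$.

We may therefore choose $n-1$ uncrossed windows. For each one, let $Y$ be the set of vertices reachable from $B_{\ge t+\ell-1}$. Then
$$B_{\ge t+\ell-1}\subseteq Y\subseteq B_{>t}.$$
No arc leaves $Y$, so (1) holds for all $u\notin Y$ and $v\in Y$. These $n-1$ sets are nested, and they cut $V(G)$ into $n$ parts, each containing a whole block. This proves the Claim.

*Step 3: bounded clique-width.* Apply the Claim with $n=2|\Sigma|+2$, and let $Z$ be the union of the first $n/2$ parts. The rank between $Z$ and its complement is at most $|\Sigma|$. Each side contains more than $|\Sigma|$ vertices of $X$. By (R3), $\mathcal W$ has bounded clique-width.

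*Step 4: lwqo.* Suppose that $\mathcal W$ is not lwqo. By (R4), a fixed formula $\varphi(x,y)=\exists\bar z\,\psi(x,y,\bar z)$, with $\psi$ quantifier-free, defines a path on an arbitrarily large set $X$ in a coloured graph $G\in\mathcal W$. Apply the Claim with $n$ large.

For each $i$, the path has an edge $u_iv_i$ with $u_i\in D_i$ and $v_i\notin D_i$. Choose a tuple $w_i=(u_i,v_i,\bar z_i)$ satisfying $\psi$. Call an entry of $w_i$ *low*, *middle* or *high* according as it lies in $D_{<i}$, $D_i$ or $D_{>i}$. Record this information, together with the equalities, adjacencies, colours and $\kappa$-values of the entries. The number of possible records is bounded, so three indices $a<b<c$ have the same record.

Suppose that the entry $v_i$ is high in this record. For $i\in\{a,b,c\}$, replace the high entries of $w_i$ by those of $w_c$. By (1), all equalities, adjacencies and colours are preserved. Thus $\varphi(u_i,v_c)$ holds for three distinct vertices $u_i$, which is impossible in a path.

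If $v_i$ is low, replace the low entries of $w_i$ by those of $w_a$ instead. Then $v_a$ has three neighbours in the path, again a contradiction. ∎

## 5. Short obstructions do not embed in long ones

The idea of marking both ends and following an embedding layer by layer is used for patterns in [14]. In a spiral, one layer may be linked to arbitrarily many others, so we follow types instead of layers.

**Lemma 3.** *For all $r\ge4$ and $K$ there is $\mu(r,K)$ with the following property. Let $\tau$ be an obstruction of length $r$, and let $\sigma$ be a strip or spiral of length $r'>r$. Suppose that, for each end of $\sigma$, the layers within distance $r$ of it have at most $K$ types. If $m\ge\mu(r,K)$, then no embedding of $\tau[m]$ in any $\sigma[m']$ maps all end-layer vertices to end-layer vertices.*

If $\sigma$ is a strip, the hypothesis on types always holds with $K=r+1$.

*Proof.* Write $\tau=([r],E,F)$ and $\sigma=([r'],E',F')$. Suppose that
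$$(i,a)\mapsto(g_i(a),f_i(a))$$
is such an embedding. After discarding at most half of the rows, we may assume that $g_1(a)$ is a fixed end $x$ of $\sigma$.

For each row $a$ and each $i$, record the distance from $x$ to $g_i(a)$ and the type of $g_i(a)$, provided that this distance is at most $r$. Otherwise record a special symbol. For rows $a<b$, record the signs $\varepsilon_{ij}\in\{-,0,+\}$ of $f_j(b)-f_i(a)$ for all $i,j$.

The number of possible records is bounded in terms of $r$ and $K$. By Ramsey's theorem, if $m$ is large then all records are constant on some five rows. Rename these rows $1,\dots,5$. Injectivity gives $\varepsilon_{11}\ne0$. Reversing $\sigma$ if necessary, assume $\varepsilon_{11}=+$.

We prove by induction on $i$ that $\varepsilon_{ii}=+$ and that $g_i(a)$ is within distance $i-1$ of $x$. The second statement implies that the type of $g_i(a)$ is independent of $a$.

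Assume both statements for some $i<r$, and put $j=i+1$. Since $i$ and $j$ are linked, the vertex $(j,3)$ has both a neighbour and a non-neighbour among $(i,2),(i,3),(i,4)$. The images of these three vertices lie in layers of a single type. This has two consequences.

- The layer $g_j(3)$ is linked to one of $g_i(2),g_i(3),g_i(4)$. Otherwise all three adjacencies would equal $F'(g_j(3),g_i(2))$. This gives the distance bound for $j$.
- We have $f_i(2)\le f_j(3)\le f_i(4)$. Otherwise the three adjacencies would again be equal.

Hence $f_i(1)<f_j(3)<f_i(5)$, so $\varepsilon_{ij}=\varepsilon_{ji}=+$. Considering three rows shows that $\varepsilon_{st}=\varepsilon_{tu}=+$ always implies $\varepsilon_{su}=+$. Therefore $\varepsilon_{jj}=+$, which completes the induction.

The same transitivity now gives $\varepsilon_{ij}=+$ for all $i,j$. Write $g_i=g_i(1)$ and $f_i=f_i(1)$. Comparing rows $1$ and $2$, we obtain
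$$F(i,j)=F'(g_i,g_j)\qquad\text{for all }i,j.\tag{2}$$

*Case 1: $\tau$ is a spiral, or a strip whose links are all tight.* Then the digraph of $\tau$ is strongly connected. If $f_i>f_j$, then $E(i,j)=F'(g_j,g_i)=F(j,i)$. So $i\to j$ implies $f_i\le f_j$, and therefore all the $f_i$ are equal.

It follows that $i\mapsto g_i$ is injective and preserves $E$, $F$ and arcs. In particular $\{g_1,g_r\}=\{1,r'\}$, and $\sigma$ has a directed path from $1$ to $r'$ with at most $r$ vertices. But an arc of $\sigma$ increases the index by at most one. This contradicts $r<r'$.

*Case 2: $\tau$ is a strip and $\{1,2\}$ is skew.* Layers $2$ and $r$ are not linked. Thus $F(1,2)\ne F(2,1)$ while $F(r,2)=F(2,r)$, and (2) gives $g_1\ne g_r$. Hence $\{g_1,g_r\}=\{1,r'\}$.

Since $F(1,r)=F(r,1)$, equation (2) shows that the ends of $\sigma$ do not form a skew link. So $\sigma$ is a strip, and its ends are at distance $r'-1$. But $g_r$ is within distance $r-1$ of $g_1$, a contradiction. ∎

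## 6. Proofs of Theorems A and D

Call a hereditary class *tame* if for every $r$ there is $K(r)$ such that, in every supported template, the layers within distance $r$ of any given layer have at most $K(r)$ types.

**Lemma 4.** *Monadically dependent hereditary classes are tame. Minimal classes are tame.*

*Proof.* Let $\mathcal C$ be hereditary and not tame. We show that $\mathcal C$ is not monadically dependent, and that it has a monadically dependent hereditary subclass of unbounded clique-width. That subclass is then proper, so both assertions follow.

*A regular configuration.* Let $\rho\ge1$ be the least radius at which tameness fails. There are supported templates $\sigma=(I,E,F)$ with a layer $x$ and arbitrarily many layers of distinct types at distance exactly $\rho$ from $x$. Reversing if necessary, we may assume that arbitrarily many of these layers $y$ have distinct functions $F(y,\cdot)$.

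Given such a set of layers, choose $z$ for which $F(\cdot,z)$ splits it into two nonempty parts. Choose $y$ in a smaller part, and repeat within the other part. This gives arbitrarily long sequences $y_1,\dots,y_n$ and $z_1,\dots,z_n$ with
$$F(y_c,z_c)\ne F(y_d,z_c)\qquad(c<d).\tag{3}$$

Choose shortest paths of links $x=p_0^c,p_1^c,\dots,p_\rho^c=y_c$, and put $p_{\rho+1}^c=z_c$. By the minimality of $\rho$ and Ramsey's theorem, we may pass to arbitrarily long subsequences such that:

1. for each $s<\rho$, the type of $p_s^c$ is independent of $c$;
2. whether $p_s^c=p_t^d$, and the values of $E$ and $F$ on this pair, depend only on $s$, $t$ and the sign of $d-c$.

There are finitely many possibilities for the data in condition 2. Fix one that occurs for every $n$.

Let $S$ be a bipartite graph without isolated vertices, with its sides indexed by $c\in\{2,\dots,n\}$ and $a\in[m]$. In $\sigma[m+1]$, put
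$$U_s=\{(p_s^c,a):a\in[m],\text{ and } c=1\text{ or }ca\in E(S)\}\quad(0\le s\le\rho),$$
$$Z=\{(z_c,m+1):c\in[n]\}.$$
These sets are pairwise disjoint. Let $G_S\in\mathcal C$ be the graph induced on their union.

*A fixed transduction recovers $S$ from $G_S$.* Mark by colours the sets $U_s$, the set $Z$, and the set $T$ of all vertices $(p_s^1,a)$ with $s\le\rho$ and $a\le m$. We show by induction that the map $\pi_s:U_s\to U_0$, sending each vertex in row $a$ to $(x,a)$, is first-order definable. The map $\pi_0$ is the identity.

For $s\ge1$, let
$$\alpha=F(p_{s-1}^c,p_s^c),\qquad\beta=F(p_s^c,p_{s-1}^c),\qquad\gamma=E(p_{s-1}^c,p_s^c).$$
These values are independent of $c$ and are not all equal. Let $v\in U_s$ lie in row $a$. By condition 1, $v$ has adjacency $\alpha$ to all vertices of $U_{s-1}$ in earlier rows, and adjacency $\beta$ to all those in later rows. It has adjacency $\gamma$ to at least one vertex of $U_{s-1}$ in row $a$.

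If $\alpha=\beta$, then $a$ is the only row containing a vertex of $U_{s-1}$ with adjacency $\gamma$ to $v$.

If $\alpha\ne\beta$, then $a$ is the first such row when $\gamma\ne\alpha$, and the last such row when $\gamma\ne\beta$. In this case the order of the rows is definable. Indeed, $T\cap U_{s-1}$ and $T\cap U_s$ are joined by a half graph, so inclusion of neighbourhoods orders $T\cap U_{s-1}$ by row. The map $\pi_{s-1}$ transfers this order to $U_0$.

In both cases $\pi_s$ is definable from $\pi_{s-1}$.

By (3), two vertices of $U_\rho$ lie in the same layer exactly when they have the same neighbourhood in $Z$. Mark one representative in $U_\rho$ for each layer $y_c$ with $c\ge2$. Join it to $u\in U_0$ if some $v\in U_\rho$ in the same layer has $\pi_\rho(v)=u$. The resulting graph is $S$.

So $\mathcal C$ transduces all bipartite graphs without isolated vertices, and hence all graphs. It is not monadically dependent.

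*The subclass.* Now let $S$ range over the square grids. Their $1$-subdivisions are planar, so by (R5) they can be linearly ordered with bounded twin-width. Index both sides of $S$ according to this order.

The graph $G_S$ is a fixed transduction of the ordered subdivision. Its vertices are represented by boundedly many copies of the edges and vertices of $S$. By condition 2, equality and adjacency between them are determined by comparing the indices $c$ and the indices $a$.

Hence the hereditary closure of these graphs $G_S$ has bounded twin-width and is monadically dependent. It transduces all square grids, so it has unbounded clique-width. ∎

**Proposition 5.** *If a tame class $\mathcal C$ supports arbitrarily long strips or spirals, then it contains a canonical infinite antichain with two incomparable labels.*

*Proof.* Choose an increasing function $m(r)\ge\mu(r,K(r))$. For every obstruction $\tau$ supported by $\mathcal C$, take $\tau[m(r)]$, where $r$ is the length of $\tau$. Label its ends white and its other vertices black. Keep one graph from each labelled isomorphism class. By Lemma 1, this family is infinite.

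A member cannot embed in a longer one, by Lemma 3. It cannot embed in a shorter one, or in a different one of the same length, by counting vertices. So the family is an antichain.

Let $\mathcal D\subseteq\mathcal C$ be hereditary and not lwqo. By Proposition 2 and Lemma 1, $\mathcal D$ supports obstructions of unbounded length. It therefore contains infinitely many underlying graphs of the family. ∎

**Proof of Theorem A.** In both cases the class is tame, by Lemma 4. It has unbounded clique-width or is not lwqo, so by Proposition 2 it supports arbitrarily long strips or spirals. Apply Proposition 5. ∎

**Proof of Theorem D.** If the lengths are bounded, apply Proposition 2.

Suppose that they are unbounded. If the class supports arbitrarily long strips, choose a supported clean strip $\tau_r$ of each length $r\ge4$, and an increasing function $m(r)\ge\mu(r,r+1)$. By Lemma 3, the graphs $\tau_r[m(r)]$ with their ends marked form an infinite antichain.

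Otherwise the class is pattern-free. It is then tame by (R1) and Lemma 4, and Proposition 5 gives an infinite labelled antichain. ∎

## 7. Proof of Theorem B

The class of all graphs is not tame. We compensate by attaching to each spiral a labelled strip that identifies a tame class supporting it.

### Construction

The labels are white, grey and black. Choose an increasing function $h$ on the positive integers with $h(r)\ge\mu(r,r+1)+4$ for $r\ge4$.

A *key of length $r\ge4$* is a graph $\tau[h(r)]$, where $\tau$ is a clean strip of length $r$, with white ends and all other vertices grey. Ignoring labels, a key of length $r$ contains a key of every length from $4$ to $r$, on an initial segment of its layers.

For even $e\ge2$, let $\mathcal W_e$ be the class of graphs containing no underlying graph of a key of length $e+2$. It is pattern-free by Lemma 1. So it is tame by (R1) and Lemma 4, say with function $K_e$. Choose $m_e(r)$, increasing in $r$, with
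$$m_e(r)>\mu(r,K_e(r))+e\,h(e)+h(r).$$

Let $\mathcal A$ consist of the following labelled graphs, up to isomorphism.

- **(I)** All keys of odd length.
- **(II)** For each even $e\ge4$, all graphs whose vertex set is partitioned into a key $Q$ of length $e$ and a copy of $\tau[m_e(r)]$, subject to these conditions:
  - $\tau$ is a spiral of length $r\ge4$ supported by $\mathcal W_e$;
  - the ends of the spiral are white and its other vertices are black;
  - vertices in the same layer of the spiral have the same neighbourhood in $Q$.
- **(III)** All graphs $\tau[m_2(r)]$, where $\tau$ is a spiral of length $r\ge4$ supported by $\mathcal W_2$, with white ends and all other vertices grey.

### The family is an antichain

We first prove the following statement.

> $(\ast)$ Let $\tau$ be an obstruction of length $r$, and let $m\ge h(r)$. Label the ends of $\tau[m]$ white and the rest grey. If this graph embeds in a graph $H$ from (I) or (II) whose key $Q$ has length $e$, then $r=e$ and $m=h(r)$.

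All grey vertices map into $Q$. The vertices in an end layer of $\tau[m]$ have pairwise distinct neighbourhoods in the consecutive grey layer, because the two layers are linked. The white vertices of $H$ outside $Q$ have at most two different neighbourhoods in $Q$. So at most two vertices from each end map outside $Q$.

Delete the at most four rows containing these vertices. Lemma 3, applied to the remaining rows, gives $r\ge e$. Counting grey vertices gives $(r-2)m\le(e-2)h(e)$. Together these prove $(\ast)$.

Now consider an embedding between two members of $\mathcal A$.

A graph from (III) cannot embed in one from (I) or (II), by $(\ast)$ and $m_2(r)>h(r)$. The reverse is also impossible, because graphs from (III) lie in $\mathcal W_2$ and so contain no key. An embedding within (III) is an isomorphism, by Lemma 3 and counting vertices.

Otherwise both graphs have keys, and by $(\ast)$ the keys have the same length $e$. If $e$ is odd, both graphs are keys of the same size, so the embedding is an isomorphism.

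If $e$ is even, let $r$ and $r'$ be the lengths of the source and target spirals. Suppose that $r<r'$. At most $e\,h(e)$ rows of the source spiral contain a vertex mapped into the target key. The remaining rows embed in the target spiral with ends mapped to ends, contrary to Lemma 3. So $r\ge r'$, and counting vertices shows that the embedding is an isomorphism.

Thus $\mathcal A$ is an antichain. In particular, an lwqo class contains only finitely many of its underlying graphs.

### The family is canonical

Let $\mathcal C$ be hereditary and not lwqo.

The intersection of a chain of non-lwqo hereditary classes is not lwqo. Otherwise, by Theorem D and Proposition 2, it would lie in a finitely defined lwqo class. Some member of the chain would omit all the finitely many forbidden graphs of that class, and so would be lwqo.

By Zorn's lemma, we may therefore assume that every proper hereditary subclass of $\mathcal C$ is lwqo. Any two graphs $G,H\in\mathcal C$ then embed in a common member of $\mathcal C$. If they did not, $\mathcal C$ would be the union of its $G$-free and $H$-free subclasses, and hence lwqo.

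If $\mathcal C$ contains arbitrarily long keys, it contains infinitely many graphs from (I).

Otherwise let $e\ge2$ be the least even number with $\mathcal C\subseteq\mathcal W_e$. The class $\mathcal C$ is pattern-free, so by Theorem D it supports arbitrarily long spirals. If $e=2$, it contains infinitely many graphs from (III).

If $e\ge4$, then $\mathcal C$ contains a key $Q$ of length $e$. Let $\tau$ be a supported spiral of length $r\ge4$. Take a graph in $\mathcal C$ containing both $Q$ and $\tau[M]$, with $M$ very large. Discard the rows that meet $Q$. By the pigeonhole principle, $m_e(r)$ of the remaining rows have identical adjacencies to $Q$. Together with $Q$, they induce a graph from (II). Since $r$ can be arbitrarily large, $\mathcal C$ contains infinitely many such graphs. ∎

## 8. Proof of Theorem C

We use two more known results.

**(R6)** [18] A *$p$-letter graph* has a vertex ordering and a colouring with $p$ letters such that, for $u<v$, adjacency depends only on the ordered pair of their letters. For fixed $p$, these graphs form a well-quasi-ordered, finitely defined class.

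**(R7)** [7] Let $\beta$ be a graph on $\mathbb N$ with no edge between consecutive integers, in which adjacency of $j,j'$ depends only on $|j-j'|$. Suppose that the vertices of any interval have a bounded number of distinct neighbourhoods outside it. Form a graph on $\mathbb N^2$ by joining $(j,a)$ to $(j+1,b)$ when $a\le b$, and joining $(j,a)$ to $(j',b)$ whenever $jj'\in\beta$. Then its finite induced subgraphs form a minimal class.

Up to reversing the rows, (R7) is the case $\alpha=2^\infty$, $\gamma=0^\infty$ of the minimality theorem of [7]. In the notation of that paper, the triple $\delta$ is almost periodic, $\mathcal M^\beta$ is bounded, and the choice of $\alpha$ makes $\mathcal N^\delta$ unbounded.

Fix an even $p\ge14$. Let $jj'\in\beta$ when
$$|j-j'|>1\quad\text{and}\quad|j-j'|\equiv1,\ 3\text{ or }-3\pmod p.$$
The vertices of an interval have at most $p+2$ neighbourhoods outside it. Let $U_p$ be the infinite graph in (R7), and let $\mathcal Z_p$ be the resulting minimal class. Its graphs are bipartite, by the parity of the first coordinate.

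We show that $\mathcal Z_p$ is finitely defined. The cyclic description below is analogous to the cyclic grid classes of permutations studied in [2].

Call a partition $(V_i)_{i\in\mathbb Z/p\mathbb Z}$ of the vertices of a graph, with empty parts allowed, *good* if the following hold.

- **(G1)** Each $V_i$ is complete to $V_{i+3}$, and every other edge joins consecutive parts.
- **(G2)** Each $V_i$ has a linear order along which neighbourhoods in $V_{i+1}$ weakly decrease and neighbourhoods in $V_{i-1}$ weakly increase.
- **(G3)** There is no cycle $u_0u_1\dots u_{p-1}$ with $u_i\in V_i$ for all $i$.

We need one observation about good partitions.

> $(\ast\ast)$ Let $C_1,C_2,\dots$ be disjoint sets with $C_j\subseteq V_j$, where indices of parts are read modulo $p$. Then there is an injective real function $t$ on their union such that $u\in C_j$ and $v\in C_{j+1}$ are adjacent exactly when $t(u)<t(v)$.

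To see this, define $t$ on one set at a time, increasing along each. By (G2), the neighbourhoods in $C_j$ of the vertices of $C_{j+1}$ are initial segments that weakly increase along $C_{j+1}$. So the new values can be placed in the required gaps.

**Lemma 6.** *A graph belongs to $\mathcal Z_p$ if and only if it has a good partition.*

*Proof.* Partition $U_p$ by the first coordinate modulo $p$. Then (G1) holds. Vertices $(j,a)\in V_i$ and $(j',b)\in V_{i+1}$ are adjacent exactly when $(j+1,a)\le(j',b)$ lexicographically. This gives (G2). It also gives (G3), since the first coordinate would increase all the way around the cycle. Good partitions restrict to induced subgraphs.

Conversely, suppose that $G$ has a good partition. Put $L_j=\varnothing$ for $j\le0$, and for $j\ge0$ put
$$L_{j+1}=\{v\in V_{j+1}:v\text{ has no neighbour in }V_j\setminus L_j\}.$$
Each $L_j$ is an initial segment of $V_j$, and induction gives $L_{j-p}\subseteq L_j$. So for large $j$ the set $V_j\setminus L_j$ depends only on the residue $i$ of $j$. Call it $R_i$.

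Every vertex of $R_{i+1}$ has a neighbour in $R_i$. If one of these sets is nonempty, then all are. By (G2), their first vertices then form a cycle forbidden by (G3). Hence all $R_i$ are empty, and the sets $C_j=L_j\setminus L_{j-p}$, for $j\ge1$, partition $V(G)$.

Let $u\in C_j$ and $v\in C_{j'}$, with $j'\equiv j+1\pmod p$.

- If $j'<j+1$, then $v\in L_{j+1-p}$ and $u\notin L_{j-p}$. So $u$ and $v$ are non-adjacent.
- If $j'>j+1$, then $v\notin L_{j+1}$. So $v$ has a neighbour in $V_j\setminus L_j$. That neighbour comes after $u$, so $u$ and $v$ are adjacent by (G2).

Take $t$ from $(\ast\ast)$, and replace its values by their ranks. The map sending $u\in C_j$ to $(j,t(u))$ embeds $G$ in $U_p$. ∎

**Lemma 7.** *The class $\mathcal Z_p$ is finitely defined.*

*Proof.* We use three facts.

(a) A partition that is not good already fails on at most $p$ vertices. This is clear for (G1) and (G3). Condition (G2) says that the quasi-order on $V_i$ given by the two inclusions is total. A failure is witnessed by two incomparable vertices and at most two more vertices.

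(b) A graph having a good partition with an empty part is a $p$-letter graph. Indeed, we may assume $V_0=\varnothing$. Apply $(\ast\ast)$ to $V_1,\dots,V_{p-1}$, order the vertices by $t$, and use the parts as letters.

(c) Given a representative $q_i$ of each part, (G1) permits at most one part for any other vertex. A vertex of $V_i$ is adjacent to $q_{i-3}$ and $q_{i+3}$, possibly to $q_{i\pm1}$, and to no other representative. If both $i$ and $j$ are permitted, then $\{i\pm3\}\subseteq\{j\pm1,j\pm3\}$ modulo $p$. Since $p\ge14$, this forces $i=j$.

The minimal forbidden graphs of $\mathcal Z_p$ form an antichain. By (R6), only finitely many of them are $p$-letter graphs. Let $G$ be any other one. By (R6) again, there is a set $R\subseteq V(G)$, of size at most a constant $c=c(p)$, such that $G[R]$ is not a $p$-letter graph.

Let $\pi$ be a good partition of $G[R]$. By (b), it has no empty part. We find a set $X_\pi$ of at most $p$ vertices such that $\pi$ does not extend to a good partition of $G[R\cup X_\pi]$.

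Choose representatives of the parts of $\pi$. If some vertex outside $R$ has no permitted part, that vertex alone suffices. Otherwise (c) determines a unique candidate extension of $\pi$ to $G$. This extension is not good, by Lemma 6, so (a) supplies $X_\pi$.

The graph induced on $R\cup\bigcup_\pi X_\pi$ has no good partition. By the minimality of $G$, it equals $G$. Hence $|V(G)|\le c+p^{c+1}$. ∎

It remains to show that infinitely many of the classes $\mathcal Z_p$ are distinct. By (G1) and (G2), an induced matching has at most one edge between any two parts. So induced matchings in $\mathcal Z_p$ have at most $2p$ edges.

On the other hand, the edges joining $(5s+1,1)$ to $(5s+2,1)$, for $0\le s<\lfloor p/5\rfloor$, form an induced matching in $U_p$. This is because first coordinates from different edges differ by an amount between $4$ and $p-4$.

Thus $\mathcal Z_q\ne\mathcal Z_p$ whenever $\lfloor q/5\rfloor>2p$. Each of these classes has the required antichain by Theorem A. This proves Theorem C. ∎

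## References

1. A. Atminas, R. Brignall, V. Lozin, J. Stacho. Minimal classes of graphs of unbounded clique-width defined by finitely many forbidden induced subgraphs. *Discrete Appl. Math.* 295 (2021), 57–69. arXiv:1503.01628.
2. D. Bevan, R. Brignall, N. Ruškuc. On cycles in monotone grid classes of permutations. arXiv:2410.05834.
3. É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. *J. ACM* 71 (2024).
4. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM* 69 (2022).
5. R. Brignall. Hereditary pattern-free classes are not always 2-wqo. arXiv:2607.22921.
6. R. Brignall, D. Cocks. Uncountably many minimal hereditary classes of graphs of unbounded clique-width. *Electron. J. Combin.* 29 (2022), P1.63.
7. R. Brignall, D. Cocks. A framework for minimal hereditary classes of graphs of unbounded clique-width. *SIAM J. Discrete Math.* 37 (2023), 2558–2584.
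8. A. Collins, J. Foniok, N. Korpelainen, V. Lozin, V. Zamaraev. Infinitely many minimal classes of graphs of unbounded clique-width. *Discrete Appl. Math.* 248 (2018), 145–152.
9. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
10. J. Daligault, M. Rao, S. Thomassé. Well-quasi-order of relabel functions. *Order* 27 (2010).
11. A. Dawar, A. Sankaran. MSO undecidability for hereditary classes of unbounded clique width. *CSL 2022*, 17:1–17:17.
12. G. Ding. On canonical antichains. *Discrete Math.* 309 (2009).
13. M. Dumas, A. Lopez. Well-quasi-ordered classes of bounded clique-width. *LICS 2026*, 38:1–38:24. arXiv:2601.18571.
14. J. Duron, N. Mählmann, S. Toruńczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939.
15. V. Lozin. Minimal classes of graphs of unbounded clique-width. *Ann. Comb.* 15 (2011).
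16. V. Lozin, I. Razgon, V. Zamaraev. Well-quasi-ordering versus clique-width. *J. Combin. Theory Ser. B* 130 (2018).
17. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96 (2006).
18. M. Petkovšek. Letter graphs and well-quasi-order by induced subgraphs. *Discrete Math.* 244 (2002).
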